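# Tight Regret Bounds for Repeated Principal-Agent Problems with Adversarial Agent Arrivals

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal offers incentives on $N$ arms for $T$ rounds to greedy agents of $K$ known types, who arrive in an adversarial order. Liu, Maiti, Tajdini, Jamieson and Ratliff (2025) determined the regret for single-arm incentives up to logarithmic factors. For general incentives they proved an $O(K\sqrt{T\log(KT)})$ upper bound and gave no lower bound. We determine both rates up to absolute constants when $T\ge\mathrm{poly}(K)$. For single-arm incentives, the minimax regret is $\Theta(\sqrt{KT\min\{K,\log N\}})$ for all $K,N\ge2$. For general incentives, it is $\Theta(\sqrt{NKT\log(1+K/N)})$ for all $K\ge2$ and $N\ge5$. Both lower bounds hold even for i.i.d. arrivals.

## 1 Introduction

A platform that posts discounts must fix them before it knows who will visit, and afterwards it sees only what was bought. Liu et al. (2025) modeled this as a repeated principal-agent problem with adversarial arrivals. They showed that greedy agents force linear regret unless the possible types are known. For known types, they reduced the problem to a $K$-dimensional linear bandit.

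Two questions remain. The first is the exact rate when one arm is incentivized at a time. The second is the rate when several arms may be incentivized together, where even the polynomial dependence on $K$ and $N$ was open. Such incentives strengthen the benchmark, but they also let the principal separate many types in one round. Lower bounds for the first model therefore do not transfer to the second.

### 1.1 Problem Statement

An instance consists of a reward vector $v\in[0,1]^N$ and, for each type $j\in[K]$, a preference vector $\mu^j\in[0,1]^N$ and a priority order on the arms. Given an incentive vector $\pi$, type $j$ selects the highest-priority arm $b(\pi,j)$ in $\arg\max_i(\mu^j_i+\pi_i)$. The principal's utility is
$$U(\pi,j)=v_{b(\pi,j)}-\pi_{b(\pi,j)}.$$

The principal knows the instance and $T$. In round $t$ she chooses $\pi_t\in\mathcal D$, a type $j_t$ arrives, and she observes only $b(\pi_t,j_t)$. Her regret is
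$$R_T=\sup_{\pi\in\mathcal D}\mathbb E\sum_{t=1}^T\big(U(\pi,j_t)-U(\pi_t,j_t)\big).$$

**Incentive structures.** For *single-arm incentives*, $\mathcal D$ consists of the vectors in $[0,1]^N$ with at most one nonzero coordinate. For *general incentives*, $\mathcal D=[0,1]^N$. We write $R_T^{\rm sin}$ and $R_T^{\rm gen}$ for the minimax regret on the worst instance with $K$ types and $N$ arms. All constants, including implied ones, are absolute.

### 1.2 Contributions

**Theorem 1.1.** *There is a constant $C_0$ such that the following hold for all $K\ge2$.*

1. *If $N\ge2$ and $T\ge K^3$, then $R_T^{\rm sin}=\Theta\big(\sqrt{KT\min\{K,\log N\}}\big)$.*
2. *If $N\ge5$ and $T\ge K^{C_0}$, then $R_T^{\rm gen}=\Theta\big(\sqrt{NKT\log(1+K/N)}\big)$.*

*The upper bounds hold for every $T$, and the lower bounds hold for i.i.d. arrivals.*

| Incentive type | Upper bound of Liu et al. | Lower bound of Liu et al. | This paper (tight) |
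|---|---|---|---|
| Single-arm | $\sqrt{KT\min\{K,\log(KN)\}}$ | $\sqrt{KT\min\{K,\log N\}/\log K}$ | $\sqrt{KT\min\{K,\log N\}}$ |
| General | $K\sqrt{T\log(KT)}$ | none | $\sqrt{NKT\log(1+K/N)}$, for $N\ge5$ |

Thus regret of order $K\sqrt T$ requires exponentially many arms under single-arm incentives, but only $N=\Theta(K)$ arms under general incentives.

Part 2 needs some restriction on $N$, because we also show that $R_T^{\rm gen}=\Theta(\sqrt{KT})$ when $N=2$. For $N\in\{3,4\}$ we do not obtain the exact rate: our bounds are $\Omega(\sqrt{KT})$ and $O(\sqrt{KT\log K})$.

### 1.3 Related Work

The closest work is Liu et al. (2025), whose representation of incentives as utility vectors in $\mathbb R^K$ we retain. Similar reductions appear in Bernasconi et al. (2023) and Balcan et al. (2025). For Bayesian Stackelberg games with action feedback, Personnat et al. (2025) give upper and lower bounds that differ polynomially in the number of types. Our single-arm instance uses equal-revenue thresholds, as do Liu et al. and earlier work on pricing (Kleinberg and Leighton, 2003; Cesa-Bianchi et al., 2019).

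Our upper bounds combine minimax duality (Bubeck et al., 2015) with the information ratio of Russo and Van Roy (2016), in the general-potential form of Lattimore and Szepesvári (2019). The rate $\sqrt{KT\log(2+n/K)}$ for linear bandits with $n$ actions is due to Ito (2024). The single-arm upper bound can also be deduced from that result, so the new content of part 1 is its lower bound. Our removal of $\log T$ is a form of chaining (cf. Cesa-Bianchi et al., 2017; Gouverneur et al., 2024). Our count of response profiles is the count of coarse types of a tropical hyperplane arrangement (Dochtermann et al., 2012).

Hiding one special group among many is used by Ito (2024) and Chase et al. (2025) for bandits with expert advice. There the advice changes each round, whereas our actions are fixed. Making many subproblems share one noise source follows Cohen et al. (2017). Bacchiocchi et al. (2026) prove a tight logarithmic factor for $m$-set bandits, but for realized regret against an adaptive adversary. Our equal-volume boxes come from discrepancy theory (Roth, 1954).

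## 2 Lower Bounds for Greedy Choice Model

### 2.1 Lower Bound for Single-arm Incentive

**Theorem 2.1.** *If $K,N\ge2$ and $T\ge K^3$, then $R_T^{\rm sin}=\Omega(\sqrt{KT\min\{K,\log N\}})$ and $R_T^{\rm gen}=\Omega(\sqrt{KT})$.*

The proof is in Appendix B. We divide the types into groups of size about $d=\min\{K,\log N\}$ and identify arms with the words of a code in $\{\pm1\}^d$. The amount offered selects a group, and the arm selects a direction within it.

In one group, the arrival probabilities are tilted toward a codeword. Every other group is tilted equally strongly in a useless direction. These decoys prevent the principal from finding the good group by estimating a norm (cf. Maiti et al., 2026).

### 2.2 Lower Bound for General Incentive

**Theorem 2.2.** *If $K\ge2$, $N\ge5$ and $T\ge K^{C_0}$, then $R_T^{\rm gen}=\Omega(\sqrt{NKT\log(1+K/N)})$.*

The proof has two parts. Appendix C constructs a linear bandit whose actions are the points of a three-dimensional grid and whose $F$ features are indicators of boxes. Its regret is $\Omega(\sqrt{FT\log F})$. The difficulty is that nearby points share many features, so an adaptive learner might locate the best point gradually. We rule this out with Gaussian decoys and a Cantor-like family of box shapes.

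Appendix D embeds about $\min\{N,K\}$ copies of this bandit, using three arms for each. The main obstacle is the information carried by the selected arm. We suppress it with pairs of *twin* types whose probabilities are perturbed in opposite directions. When twins leave their default arms, they move to the same arm and the perturbations cancel. Incentives that separate twins are made too expensive to use.

## 3 Algorithms for Greedy Choice Model

### 3.1 Algorithm for a Finite Set of Incentives

**Lemma 3.1.** *Let $\Pi\subset\mathcal D$ have at most $n$ elements, where $n\ge K$. Some algorithm has regret $O\big(\sqrt{KT\min\{K,\,1+\log(n/K)\}}\big)$ against the best element of $\Pi$.*

*Proof.* Consider the finite zero-sum game in which the principal picks a deterministic policy over $\Pi$ and the adversary picks $(j_1,\dots,j_T)$ and a comparator $\pi^*\in\Pi$. By the minimax theorem, it suffices to bound the regret under an arbitrary known prior. We use Thompson sampling, which draws $\pi_t$ from the posterior of $\pi^*$.

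Call $w:\Pi\to[0,1]^K$ *observable* if $w(\pi)_j$ is determined by $\pi$ and $b(\pi,j)$. Let $\mathbb E_t$ condition on the history before round $t$, let $\bar p=\mathbb E_te_{j_t}$, and put
$$r_t(w)=\mathbb E_t\langle w(\pi^*),e_{j_t}-\bar p\rangle .$$
We claim that if $w$ is observable and takes at most $n\ge K$ values, then
$$\mathbb E\sum_tr_t(w)\le\sqrt{eKT\,(2+\log(n/K))}.\tag{1}$$

Fix a history. Let $q_x$ be the posterior probability that $w(\pi^*)=x$, and let $p^x$ be the law of $j_t$ given this event. The matrix
$$A_{x'x}=\sqrt{q_{x'}q_x}\,\langle x',p^x-\bar p\rangle$$
has trace $r_t(w)$ and rank at most $K$. Let $P$ be the orthogonal projection onto its column space and let $h_x=P_{xx}$, so that $h_x\in[0,1]$ and $\sum h_x\le K$. With $D_x=\mathbb E_t\langle w(\pi_t),p^x-\bar p\rangle^2$, we have
$$A_{xx}=\langle Pe_x,Ae_x\rangle\le\sqrt{h_xq_xD_x}.$$
For $\gamma\in(0,1/2]$, the Cauchy–Schwarz and Hölder inequalities give
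$$r_t(w)\le\Big(\sum_xh_xq_x^\gamma\Big)^{1/2}\Big(\sum_xq_x^{1-\gamma}D_x\Big)^{1/2}\le\Big(K^{1-\gamma}\sum_xq_x^{1-\gamma}D_x\Big)^{1/2}.$$

Given $\pi_t$, let $Q^x$ and $\bar Q$ be the laws of the observed arm under $p^x$ and $\bar p$. In expectation, the posterior update multiplies $q_x^{1-\gamma}$ by
$$\sum_iQ^x(i)^{1-\gamma}\bar Q(i)^\gamma\le1-2\gamma\Big(1-\sum_i\sqrt{Q^x(i)\bar Q(i)}\Big)\le1-\gamma\,\mathrm{TV}(Q^x,\bar Q)^2.$$
The first step is convexity in $\gamma$, and the second is the Hellinger bound on total variation. Observability gives $\mathrm{TV}(Q^x,\bar Q)\ge|\langle w(\pi_t),p^x-\bar p\rangle|$.

Hence the potential $\sum_xq_x^{1-\gamma}\in[1,n^\gamma]$ decreases in expectation by at least $\gamma\sum_xq_x^{1-\gamma}D_x$. It follows that $\mathbb E\sum_tr_t(w)\le\sqrt{TK(n/K)^\gamma/\gamma}$. Taking $\gamma=1/(2+\log(n/K))$ proves (1).

The conditional regret in round $t$ is $2r_t(w)$ for the observable map $w(\pi)_j=(1+U(\pi,j))/2$. So (1) gives the bound that depends on $n$.

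For the other bound, expand every coordinate in binary: $w=\sum_{k\ge1}2^{-k}w_k$, with $w_k:\Pi\to\{0,1\}^K$. Each $w_k$ is observable and takes at most $2^K$ values. Since $r_t$ is linear, applying (1) to each $w_k$ gives regret $O(K\sqrt T)$. ∎

### 3.2 Algorithm for Single-arm Incentive

**Discretization.** Call $(b(\pi,j))_{j\in[K]}$ the *profile* of $\pi$. As the incentive on arm $i$ increases, the set of types selecting $i$ grows, and all other types keep their unincentivized choice. Each arm therefore yields at most $K+1$ profiles.

For each arm and profile, keep one amount inducing that profile within $1/T$ of the infimum of such amounts. This costs at most $1$ in regret. Lemma 3.1 with $n=N(K+1)$ gives the following.

**Theorem 3.2.** *For all $K,N\ge2$ and $T\ge1$, $R_T^{\rm sin}=O(\sqrt{KT\min\{K,\log N\}})$.*

### 3.3 Algorithm for General Incentive

**Counting profiles.** Suppose $\pi$ and $\pi'$ have profiles $\sigma$ and $\sigma'$ that assign the same number of types to each arm. Sum the inequalities $\mu^j_{\sigma_j}+\pi_{\sigma_j}\ge\mu^j_{\sigma'_j}+\pi_{\sigma'_j}$ over $j$. The incentives cancel, leaving $\sum_j\mu^j_{\sigma_j}\ge\sum_j\mu^j_{\sigma'_j}$.

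By symmetry, equality holds. Each type $j$ is therefore indifferent between $\sigma_j$ and $\sigma'_j$ under both incentives, and its priority order forces $\sigma_j=\sigma'_j$. So the number of profiles is at most
$$\binom{K+N-1}{K}\le\big(e(1+K/N)\big)^N.$$

**Discretization.** The incentives with a given profile $\sigma$ are closed under coordinatewise minimum. Indeed, $\pi\wedge\pi'$ agrees with one of $\pi,\pi'$ on arm $\sigma_j$ and is no larger on the other arms. Thus one such incentive lies within $1/T$ of the infimum in every coordinate. Keeping it for each profile costs at most $1$ in regret.

Apply Lemma 3.1, using the bound that depends on $n$ when $N\le K$. When $N>K$, use $K\sqrt T$ and note that $N\log(1+K/N)\ge K\log2$.

**Theorem 3.3.** *For all $K,N\ge2$ and $T\ge1$, $R_T^{\rm gen}=O(\sqrt{NKT\log(1+K/N)})$.*

Theorems 2.1, 2.2, 3.2 and 3.3 together prove Theorem 1.1.

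## 4 Conclusion

We determined the long-horizon minimax regret for greedy agents of known types, apart from a $\sqrt{\log K}$ factor for general incentives with three or four arms. Short horizons remain open. Our upper bounds use minimax duality, and it would be useful to attain them with efficient algorithms.

## A Technical Lemmas

**Conventions.** In our instances, each type has a *home* arm with preference $1$. It has *threshold* $\tau$ for arm $i$ if its preference for $i$ is $1-\tau$ and $i$ has priority over home. All other arms have preference $0$ and rank below home, so they are never selected.

We may pad an instance with unused arms and with types of probability zero. By averaging, it suffices to prove lower bounds for i.i.d. arrivals from a randomly drawn distribution.

A *Gaussian query* $a$ to a vector $\theta$ returns $\langle a,\theta\rangle$ plus independent $\mathcal N(0,1)$ noise. The *energy* of a sequence of queries is $\sum_t\|a_t\|^2$. A transcript includes the strategy's internal randomness. We use Pinsker's inequality, the chain rule for KL divergence, and $\mathrm{KL}\le\chi^2$.

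**Lemma A.1.** *Let $Q$ be a distribution on arms with $Q(i),Q(i')\ge1/4$. There is a randomized map, not depending on $\lambda$, that sends $Y\sim\mathcal N(\lambda,1)$ to an arm whose law $Q'_\lambda$ satisfies*
$$\mathrm{KL}\big(Q+\tfrac\lambda8(e_i-e_{i'})\,\big\|\,Q'_\lambda\big)=O(\lambda^6)\qquad(|\lambda|\le1).$$

*Proof.* Taylor expansion of the normal distribution function gives $c_*\mathbb E\,\mathrm{sgn}(Y)=\lambda+O(|\lambda|^3)$, where $c_*=1.253\ldots$. Sample from $Q+\frac{c_*}8\mathrm{sgn}(Y)(e_i-e_{i'})$. The resulting law differs from the target only at $i$ and $i'$. There its mass is at least $0.09$ and the difference is $O(|\lambda|^3)$, so the $\chi^2$ divergence is $O(\lambda^6)$. ∎

The next lemma is the classical Rademacher–Menshov argument.

**Lemma A.2.** *Let $u:[0,T]\to\mathbb R^F$ satisfy $\int uu^\top dt\preceq I$, and let $w:[0,T]\to\mathbb R_{\ge0}^F$ be coordinatewise nonincreasing. With $\ell=1+\lceil\log_2F\rceil$,*
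$$\int_0^T\langle u(t),w(t)\rangle^2dt\le\ell^2\|w(0)\|^2.$$

*Proof.* Write $w=\int_0^1w^\lambda d\lambda$, where $w^\lambda_i(t)=w_i(0)\mathbf 1\{w_i(t)>\lambda w_i(0)\}$. By convexity it suffices to treat one $w^\lambda$. Its supports are nested, so they are prefixes of one ordering of the coordinates. Each prefix is a disjoint union of at most $\ell$ dyadic intervals, and each coordinate lies in at most $\ell$ dyadic intervals. Summing over all dyadic intervals $J$ gives
$$\int\langle u,w^\lambda\rangle^2dt\le\ell\sum_J\int\langle u,w(0)|_J\rangle^2dt\le\ell\sum_J\|w(0)|_J\|^2\le\ell^2\|w(0)\|^2.\qquad∎$$

## B Lower Bound for Greedy Model with Single-arm Incentive

### B.1 A code that is hard to recognize

**Lemma B.1.** *There are constants $c_0,d_0>0$ such that, for $d=1$ and for each $d\ge d_0$, there exist a list $\mathcal C$ of at most $e^{d/100}$ words in $\{\pm1\}^d$ and a distribution $\nu_0$ on $[-1,1]^d$ with these properties.*

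1. *$\langle x,\theta\rangle\le d/6$ for all $x\in\mathcal C$ and $\theta\in\operatorname{supp}\nu_0$.*
2. *For every adaptive strategy of energy at most $c_0d$, the transcripts under $\theta\sim\nu_0$ and $\theta\sim\mathrm{Unif}(\mathcal C)$ are within total variation $1/8$.*

*Proof.* For $d=1$, take $\mathcal C=\{1\}$, let $\nu_0$ be the point mass at $0$, and apply Pinsker's inequality.

For large $d$, let $\nu$ be uniform on $\{\pm1\}^d$ and let $n=\lfloor e^{d/100}\rfloor$. The sets $\{p>0\}$, with $p$ a quadratic polynomial, have VC dimension $O(d^2)$. By the Vapnik–Chervonenkis inequality, some list $\mathcal C$ of $n$ words has an empirical measure $\hat\nu$ that agrees with $\nu$ on all these sets up to $\varepsilon=O(d\sqrt{\log n/n})$.

Fix a strategy. Let $\theta\sim\nu$, let $\mathcal H$ be the transcript, and let $\rho$ be the posterior density with respect to $\nu$. Flipping $\theta_i$ changes the transcript law by KL divergence $2\mathbb E\sum_ta_{t,i}^2$. Since the coordinates are independent,
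$$\mathbb E\log\rho(\theta)=I(\theta;\mathcal H)\le\sum_iI(\theta_i;\mathcal H\mid\theta_{-i})\le2c_0d.$$
The negative part of $\log\rho(\theta)$ has expectation at most $1$. For $L=e^{d/400}$, Markov's inequality therefore gives $\mathbb P(\rho(\theta)>L)\le800c_0+400/d$.

For every transcript, $\log\rho$ is a quadratic polynomial. Integrating over level sets gives $\hat\nu(\rho\wedge L)\ge\nu(\rho\wedge L)-L\varepsilon$. The likelihood ratio of the transcript under the priors $\hat\nu$ and $\nu$ is $\hat\nu(\rho)$. Their total variation distance is thus
$$\mathbb E(1-\hat\nu(\rho))_+\le\mathbb E\,\nu((\rho-L)_+)+L\varepsilon\le800c_0+400/d+L\varepsilon,$$
and $L\varepsilon\to0$ as $d\to\infty$.

Let $\nu_0$ be $\nu$ conditioned on property 1. By Hoeffding's inequality, this removes mass at most $e^{d/100-d/72}$, which tends to $0$. Take $c_0$ small and $d_0$ large. ∎

### B.2 Proof of Theorem 2.1

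Assume first that $K\ge18$. Put $d=\lfloor\min\{(K-2)/16,\,100\log(N-1)\}\rfloor$ if this is at least $d_0$, and $d=1$ otherwise. Then $d=\Theta(\min\{K,\log N\})$. Set
$$G=\Big\lfloor\frac{K-2}{2d}\Big\rfloor\ge8,\qquad\delta=\sqrt{c_1G/T},$$
where $c_1\le\min\{1,c_0/4\}$ is a small constant. Since $T\ge K^3$, we have $\delta Gd\le1$.

**Construction of the instance.** Arm $0$ has reward $0$ and is every type's home. Each $x\in\mathcal C$ is an arm with reward $1$. For $0\le l\le2G$, define
$$Q_l=\frac14+\frac l{4G},\qquad\tau_l=1-\frac1{8Q_l}\in\Big[\frac12,\frac56\Big].$$
Two types have probability $1/4$ each. Their thresholds for every $x$ are $\tau_0$ and $1$, respectively.

The remaining types are the triples $(g,i,s)\in[G]\times[d]\times\{\pm1\}$. The threshold of $(g,i,s)$ for $x$ is $\tau_{2g-1}$ if $x_i=s$, and $\tau_{2g}$ otherwise. Its probability is
$$\frac1{4Gd}+\frac\delta8s\theta^g_i.$$
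Choose $g^*$ uniformly from $[G]$. Independently draw $\theta^{g^*}\sim\mathrm{Unif}(\mathcal C)$ and $\theta^g\sim\nu_0$ for $g\ne g^*$.

**Utilities.** A round *visits* group $g$ if it offers an amount in $[\tau_{2g-1},\tau_{2g})$ on some arm $x\in\mathcal C$. The agent then selects $x$ with probability $Q_{2g-1}+\delta\langle x,\theta^g\rangle/8$, and selects arm $0$ otherwise. In a round that visits no group, the response law is independent of the $\theta^g$, and the expected utility is at most $1/8$.

Offering $\tau_{2g^*-1}$ on arm $\theta^{g^*}$ earns at least $1/8+\delta d/48$. A visit to any other group earns at most $1/8+\delta d/96$. So each round that does not visit $g^*$ costs at least $\delta d/96$.

**Proof of the lower bound.** Simulate each visit by making the Gaussian query $\delta x$ to $\theta^g$ and applying Lemma A.1. The KL divergence of the real process from the simulated one is
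$$O(T(\delta d)^6)=O(c_1^3K^6/T^2)=O(c_1^3).$$
For small $c_1$, the two processes are within total variation $1/8$.

Let $n_g$ count the visits to $g$, and let $B=\lfloor4T/G\rfloor\le T/2$. In the simulation, let $\mathbb P_g$ be the law given $g^*=g$. Let $\mathbb P_0$ be the law when every group is drawn from $\nu_0$.

The event $\{n_g>B\}$ is decided by at most $B$ queries to $\theta^g$, whose energy is at most $B\delta^2d\le c_0d$. Lemma B.1 gives
$$\frac1G\sum_g\mathbb P_g(n_g>B)\le\frac18+\frac1G\sum_g\mathbb P_0(n_g>B)\le\frac18+\frac T{G(B+1)}\le\frac38.$$
In the real process, therefore, $n_{g^*}\le T/2$ with probability at least $1/2$. The regret is at least $\delta dT/384=\Omega(\sqrt{KTd})$.

**Remaining cases.** For $K<18$, use a home arm of reward $0$ and one arm of reward $1$. Take two types with thresholds $1/2$ and $3/4$. The first has probability $1/2\pm\varepsilon$, where $\varepsilon=1/(8\sqrt T)$.

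Under the plus sign, offering at least $3/4$ on the rewarding arm loses at least $\varepsilon/2$. Under the minus sign, every other incentive does. The two transcript laws are within total variation $1/2$, so the regret is $\Omega(\sqrt T)$.

Finally, when only two arms are used, subtracting the smaller incentive from both preserves all responses and cannot lower the utility. The two-arm bound $\Omega(\sqrt{KT})$ therefore also holds for general incentives. ∎

## C A Hard Bandit Problem with Box Features

A *box* in $X=\{0,\dots,W-1\}^3$ is a product of three intervals. Given a list of $F$ boxes, let $\phi_z\in\{0,1\}^F$ indicate those containing $z$.

**Lemma C.1.** *There is a constant $c>0$ with the following property. For every $Z\ge1$ and $T\ge1$, there exist a grid $X$, a list of $F\le Z$ boxes with $W\le2F$, a number $0<\delta\le\sqrt{F/T}$, and a prior on $y\in\mathbb R^F$ such that every strategy making Gaussian queries $\delta\phi_{z_1},\dots,\delta\phi_{z_T}$ to $y$ satisfies*
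$$\mathbb P\Big(\delta\sum_{t=1}^T\big(\max_z\langle\phi_z,y\rangle-\langle\phi_{z_t},y\rangle\big)\ge c\sqrt{TZ\log(2Z)}\Big)\ge\frac13.$$
*Moreover, $\mathbb P(|y_R|>1+r)\le2e^{-r^2/2}$ for each coordinate $R$ and all $r\ge0$.*

*Proof.* We may assume that the strategy is deterministic.

If $Z$ is bounded by a constant, take $W=2$, the single box $\{z:z_1=0\}$, a uniform $y\in\{\pm1\}$, and $\delta=1/(3\sqrt T)$. The two transcript laws are within total variation $1/3$. With probability at least $1/3$, at least half of the choices are suboptimal, which costs $\sqrt T/6$. From now on, $Z$ is sufficiently large.

**Construction.** Let $k$ be the least integer with $6^k\ge500\log Z$, and set
$$M=6^k,\quad h=\tfrac23(4^k-1),\quad q=\lfloor(Z/M)^{1/h}\rfloor,\quad W=q^h,\quad F=MW.$$
We have $M<3000\log Z$ and $q/h\to\infty$. For large $Z$ it follows that
$$Z/2\le F\le Z,\qquad\log W\le M/500,\qquad\log q\ge(3/2)^k/3500.\tag{2}$$

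Write each coordinate of a point with $h$ digits in base $q$. A box of *shape* $a\in\{0,\dots,h\}^3$ fixes the leading $a_r$ digits of coordinate $r$. The $q^{|a|}$ boxes of shape $a$ partition $X$, where $|a|=a_1+a_2+a_3$. Define
$$\mathcal S=\Big\{\sum_{i=0}^{k-1}4^ic_i:\ c_i\in\{0,1,2\}^3,\ |c_i|=2\Big\}.$$
We call the $c_i$ the digits of the shape. There are $M$ shapes in $\mathcal S$, each with $|s|=h$. Our list consists of all $F$ boxes with these shapes, so $\|\phi_z\|^2=M$.

Let $y=g+\phi_{x^*}$, where $g\sim\mathcal N(0,I_F)$ and $x^*\sim\mathrm{Unif}(X)$ are independent. Fix $\kappa=1/84000$ and an integer $t_0$ with $(3/2)^{t_0}\ge3/\kappa$. Put
$$\beta=\kappa4^{-t_0},\qquad\alpha=(\beta/32)^2,\qquad\delta=\sqrt{\alpha W/T}.$$

**Step 1: Integrating out the decoy $g$.** Let $a_t=\delta\phi_{z_t}$ be the queries and $Y_t$ the answers. Define
$$\Sigma_t=\Big(I+\sum_{i\le t}a_ia_i^\top\Big)^{-1},\qquad u_t=\frac{\Sigma_{t-1}a_t}{\sqrt{1+a_t^\top\Sigma_{t-1}a_t}},\qquad\xi_t=\frac{Y_t-a_t^\top\Sigma_{t-1}\sum_{i<t}a_iY_i}{\sqrt{1+a_t^\top\Sigma_{t-1}a_t}}.$$
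Given $x^*=x$ and the past, $y$ is Gaussian with covariance $\Sigma_{t-1}$ and mean $\Sigma_{t-1}(\phi_x+\sum_{i<t}a_iY_i)$. Hence $\xi_t$ is conditionally $\mathcal N(\langle u_t,\phi_x\rangle,1)$. The $\xi_t$ determine the transcript.

Since $\Sigma_t=\Sigma_{t-1}-u_tu_t^\top$ and $\|u_t\|\le\|a_t\|$, the matrix $H=\sum_tu_tu_t^\top=I-\Sigma_T$ always satisfies
$$0\preceq H\preceq I,\qquad\|H\|_{\rm Fr}^2\le\operatorname{tr}H\le T\delta^2M=\alpha F.\tag{3}$$

We pass to continuous time. Under a reference law $\mathbb P_0$, let $\xi(t)$ be a Brownian motion whose unit-time increments are the $\xi_t$, and put $u(t)=u_{\lceil t\rceil}$. Define
$$V_x(t)=\int_0^t\langle u,\phi_x\rangle^2dt',\qquad L_x(t)=\exp\Big(\int_0^t\langle u,\phi_x\rangle\,d\xi-\tfrac12V_x(t)\Big).$$
By Girsanov's theorem, the measure $L_x(T)\,d\mathbb P_0$ gives the transcript its law conditional on $x^*=x$.

Let $\tau_x$ be the first time $V_x$ reaches $\beta M$, or $T$ if it never does. Then $\Lambda_x(t)=L_x(t\wedge\tau_x)$ is a $\mathbb P_0$-martingale with all moments finite, and $\mathbb E_0\Lambda_x(T)^2\le e^{\beta M}$.

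For a box $B$, write $\Lambda_B=\operatorname{avg}_{x\in B}\Lambda_x$. Let $\Phi(a)$ be the maximum of $\mathbb E_0\Lambda_B(T)^2$ over boxes of shape $a$. By Jensen's inequality, $\Phi$ is coordinatewise nondecreasing and at most $e^{\beta M}$.

**Step 2: A recursion for $\Phi$.** Let $n(a)=|\{s\in\mathcal S:s\le a\}|$, and let $\ell$ be as in Lemma A.2. We claim that
$$\Phi(a)\le e^{2n(a)}\Big(1+2\ell^2\sum_{s\in\mathcal S,\ s\not\le a}q^{-|(s-a)_+|}\,\Phi(a\vee s)\Big).\tag{4}$$

Fix $B$ of shape $a$. For $x\in B$, write $\phi_x=\phi_B+\phi_x'$, where $\phi_B$ indicates the $n(a)$ listed boxes containing $B$. Put
$$w(t)=\operatorname*{avg}_{x\in B}\Lambda_x(t)\mathbf 1\{t<\tau_x\}\phi_x'.$$
The quadratic variation of $\Lambda_B$ grows at rate at most $2\langle u,\phi_B\rangle^2\Lambda_B^2+2\langle u,w\rangle^2$. Apply Itô's formula to $\Lambda_B(t)^2\exp(-2\int_0^t\langle u,\phi_B\rangle^2dt')$. Since $\int_0^T\langle u,\phi_B\rangle^2dt\le n(a)$ by (3), we obtain
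$$\mathbb E_0\Lambda_B(T)^2\le e^{2n(a)}\Big(1+2\,\mathbb E_0\int_0^T\langle u,w\rangle^2dt\Big).$$

Define $\bar w(t)$ like $w(t)$, with $\Lambda_x(T)$ in place of $\Lambda_x(t)$. Then $w(t)$ is the conditional expectation of $\bar w(t)$ given the path up to time $t$. Also, $\bar w$ is nonnegative and coordinatewise nonincreasing. Jensen's inequality and Lemma A.2, applied pathwise, give
$$\mathbb E_0\int\langle u,w\rangle^2dt\le\mathbb E_0\int\langle u,\bar w\rangle^2dt\le\ell^2\,\mathbb E_0\|\bar w(0)\|^2.$$

Take $s\not\le a$ and let $r=|(s-a)_+|$. Exactly $q^r$ boxes $R$ of shape $s$ meet $B$. For each of them, $B\cap R$ has shape $a\vee s$ and $\bar w_R(0)=q^{-r}\Lambda_{B\cap R}(T)$. So shape $s$ contributes at most $q^{-r}\Phi(a\vee s)$ to $\mathbb E_0\|\bar w(0)\|^2$. This proves (4).

**Step 3: Solving the recursion.** For $s\in\mathcal S$ and $0\le j\le k$, obtain $s^{(j)}$ by replacing each of the digits $c_0,\dots,c_{j-1}$ with $(2,2,2)$. Put $\Phi_j=\max_{s\in\mathcal S}\Phi(s^{(j)})$.

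The $6^j$ shapes that agree with $s$ in all digits of index at least $j$ are at most $s^{(j)}$. For any other $s'\in\mathcal S$, let $i\ge j$ be the highest index at which it differs from $s$. Both digits there have coordinate sum $2$, so the digit of $s'$ is larger in some coordinate. Therefore
$$|(s'-s^{(j)})_+|\ge4^i-\tfrac23(4^i-1)>4^i/3,\qquad s'\vee s^{(j)}\le s^{(i+1)}.\tag{5}$$
In particular, $n(s^{(j)})=6^j$.

We show by downward induction on $j$ that $\Phi_j\le q^{4^j/24}$. Assume this for all larger indices, which is vacuous when $j=k$. By (5), each summand of (4) for $a=s^{(j)}$ is at most
$$q^{-4^i/3}\Phi_{i+1}\le q^{-4^i/6}\le q^{-1/6}.\tag{6}$$
By (2), $\ell=O(M)$ and $2\ell^2Mq^{-1/6}\le1$ for large $Z$. Thus $\Phi_j\le2e^{2\cdot6^j}$, and so
$$\log\Phi_j\le\min\{3\cdot6^j,\ \beta M\}.$$
On the other hand, (2) gives
$$\frac{4^j\log q}{24}\ge\kappa\,6^j(3/2)^{k-j}=\kappa M4^{-(k-j)}.$$
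This is at least $3\cdot6^j$ if $k-j\ge t_0$, and at least $\beta M$ otherwise. The induction is complete, and it also gives $\Phi_0\le2e^2$.

**Step 4: Little is learned in the direction $\phi_{x^*}$.** Let $\Gamma=\operatorname{avg}_{x\in X}\Lambda_x(T)\phi_x\phi_x^\top$. For shapes $s,s'$, there are $q^{|s\vee s'|}$ intersecting pairs of boxes $R,R'$. Each has $\Gamma_{RR'}=q^{-|s\vee s'|}\Lambda_{R\cap R'}(T)$, and all other entries vanish. By (6) with $j=0$,
$$\mathbb E_0\|\Gamma\|_{\rm Fr}^2\le\sum_{s,s'}q^{-|s\vee s'|}\Phi(s\vee s')\le\frac MW\big(2e^2+Mq^{-1/6}\big)\le\frac{16M}W.$$
We have $V_x(T)=\phi_x^\top H\phi_x$, and the event $\{V_x(T)\ge\beta M\}$ is determined at time $\tau_x$. By (3) and Cauchy–Schwarz,
$$\mathbb P\big(V_{x^*}(T)\ge\beta M\big)=\operatorname*{avg}_x\mathbb E_0\big[\Lambda_x(T)\mathbf 1\{V_x(T)\ge\beta M\}\big]\le\frac{\mathbb E_0\operatorname{tr}(H\Gamma)}{\beta M}\le\frac{4\sqrt\alpha}\beta=\frac18.$$

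**Step 5: Regret.** Write $\phi=\phi_{x^*}$ and suppose $\phi^\top H\phi<\beta M$. Let $\psi=\Sigma_T\phi$. Then
$$\|\phi-\psi\|^2=\phi^\top H^2\phi\le\beta M,\qquad\delta^2\sum_t\langle\phi_{z_t},\psi\rangle^2=\phi^\top H(I-H)\phi\le\beta M.$$
If $\langle\phi_{z_t},\phi\rangle>M/2$, the first inequality gives $\langle\phi_{z_t},\psi\rangle\ge M/2-\sqrt\beta M\ge M/4$. By the second, this happens in at most $16\beta T/(\alpha F)\le T/2$ rounds.

By (2), $\max_z|\langle\phi_z,g\rangle|\le M/8$ except with probability $2W^3e^{-M/128}\le1/8$. So with probability at least $3/4$, at least $T/2$ rounds satisfy $\langle\phi-\phi_{z_t},y\rangle\ge M/4$. The quantity in the lemma is then at least
$$\delta MT/8=\sqrt{\alpha FMT}/8=\Omega\big(\sqrt{TZ\log(2Z)}\big).\qquad∎$$

## D Lower Bound for Greedy Model with General Incentive

We prove Theorem 2.2. Theorem 2.1 covers $K<24$, so assume $K\ge24$. Set
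$$m=\min\{\lfloor(N-2)/3\rfloor,\lfloor K/24\rfloor\},\qquad Z=\frac K{24m}\ge1.$$
Take $X,W,F,\delta$ from Lemma C.1, and independent draws $y^1,\dots,y^m$ from its prior. For $z=(z^1,\dots,z^m)\in X^m$, put
$$f(z)=\delta\sum_{l=1}^m\langle\phi_{z^l},y^l\rangle,\qquad f^*=\max_zf(z).$$
We use the parameters
$$\Delta=T^{-1/3},\qquad\omega=T^{-2/5},\qquad\eta=K^2T^{-1/2},\qquad w=\frac1{12m}\ge\frac1K.$$
All comparisons among them below hold when $T\ge K^{C_0}$ and $C_0$ is large.

In the real process, we condition on $\|y\|_\infty\le K$, which has probability at least $1-10^{-4}$. On this event, $\delta|y^l_R|\le\eta\le\omega$ and $|f|\le K\eta\le1$.

**Construction of the instance.** Arm $\mathsf{hi}$ has reward $1$ and arm $\mathsf{lo}$ has reward $0$. There are also $3m$ *coordinate arms* $(l,r)\in[m]\times[3]$, each with reward $1/2$. The types are of three kinds.

- *Anchors.* Each arm is the home of one type that never leaves it. This type has probability $1/4$ for $\mathsf{hi}$ and $w$ for each coordinate arm. The anchor of $\mathsf{lo}$ receives all probability not otherwise assigned.
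- *Ladders.* For each coordinate arm $i$ and each $n\in[W-1]$, one type has home $\mathsf{lo}$, threshold $n\Delta$ for $i$, and probability $2w\Delta$.
- *Twins.* By inclusion–exclusion, the indicator of a listed box $R$ is a sum of at most eight terms $\sigma\mathbf 1\{z_r<n_r\text{ for all }r\}$, with $\sigma=\pm1$ and $n\in[W]^3$. For each $l\in[m]$, each $R$ and each such term, create two types. Their homes are $\mathsf{hi}$ and $\mathsf{lo}$, and their respective probabilities are $\omega+\sigma\delta y_R^l/8$ and $\omega-\sigma\delta y_R^l/8$. Both have threshold $(n_r-\frac12)\Delta$ for arm $(l,r)$, $r\in[3]$, and both rank these three arms in the same order.

There are at most $2+3mW+16mF\le24mF\le K$ types. Each non-anchor has probability at most $\Delta$. The anchor of $\mathsf{lo}$ therefore has probability at least $1/4$, and this probability does not depend on $y$.

**Feedback.** For an incentive $\pi$ and a coordinate arm $i$, let $z_i(\pi)\in\{0,\dots,W-1\}$ be the number of ladder types that select $i$. This defines $z(\pi)\in X^m$. Put
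$$S(\pi)=\pi_{\mathsf{hi}}+\pi_{\mathsf{lo}}+\sum_i\big(\pi_i-\Delta z_i(\pi)\big),$$
where the sum is over coordinate arms. Every term is nonnegative. Call $\pi$ *regular* if $S(\pi)<\Delta/4$.

Let $Q^\pi$ be the law of the selected arm when $y=0$. Because of the anchors, it gives mass at least $1/4$ to each of $\mathsf{hi}$ and $\mathsf{lo}$, and at least $w$ to each coordinate arm.

If $\pi$ is regular, then $\pi_i-\pi_{\mathsf{hi}}$ and $\pi_i-\pi_{\mathsf{lo}}$ are both within $\Delta/4$ of $\Delta z_i(\pi)$. Hence both twins of a pair stay home if $z^l_r(\pi)<n_r$ for all $r$. Otherwise both select the same coordinate arm. The law of the selected arm is therefore exactly
$$Q^\pi+\frac{f(z(\pi))}8\,(e_{\mathsf{hi}}-e_{\mathsf{lo}}).\tag{7}$$

For arbitrary $\pi$, the law is within $K\eta$ of $Q^\pi$ in $\ell_1$. Its KL divergence from $Q^\pi$ is thus at most $(K\eta)^2/w\le K^3\eta^2$.

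**Utilities.** Let $\bar U(\pi)$ be the expected utility given $y$. Before payments, the anchors contribute a constant and the ladders contribute $w\Delta\sum_iz_i(\pi)$. The twins contribute $\omega$ per pair, plus a total correction $\chi(\pi)$. We always have $|\chi(\pi)|\le K\omega$, and $\chi(\pi)=f(z(\pi))/8$ for regular $\pi$.

The payments to anchors are at least $w(\pi_{\mathsf{hi}}+\pi_{\mathsf{lo}}+\sum_i\pi_i)$. Writing $u_0$ for the sum of the constant terms, we get
$$\bar U(\pi)\le u_0-wS(\pi)+\chi(\pi).$$

Now fix $z\in X^m$, and set $\pi_i=\Delta z_i$ and $\pi_{\mathsf{hi}}=\pi_{\mathsf{lo}}=0$. Then $S(\pi)=0$, and the only slack in this inequality is the payment to non-anchors, which is at most $K^2\Delta^2$. Consequently $\sup\bar U\ge u_0+f^*/8-K^2\Delta^2$.

For regular $\pi$, these two bounds give
$$\sup\bar U-\bar U(\pi)\ge\frac{f^*-f(z(\pi))}8-K^2\Delta^2.\tag{8}$$
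For irregular $\pi$, they give
$$\sup\bar U-\bar U(\pi)\ge\frac\Delta{4K}-K\omega-K\eta-K^2\Delta^2\ge\frac\Delta{8K}.\tag{9}$$
Since $\Delta/(8K)\ge K\eta$, inequality (8) holds for irregular $\pi$ as well.

**Reduction to Gaussian queries.** Fix an algorithm. We may assume its Bayesian regret is at most $K\sqrt T$, since otherwise the theorem holds. By (9), it then has at most $8K^2T^{5/6}$ irregular rounds in expectation.

Define a simulated process in which $y$ has the unconditioned prior. In each round, generate $Y_t\sim\mathcal N(f(z(\pi_t)),1)$. If $\pi_t$ is regular, convert $Y_t$ to an arm using Lemma A.1 and (7). Otherwise, draw the arm from $Q^{\pi_t}$.

By the chain rule, the KL divergence of the real joint law of $y$ and the transcript from the simulated one is at most
$$-\log(1-10^{-4})+O\big(T(K\eta)^6\big)+8K^2T^{5/6}\cdot K^3\eta^2\le2\cdot10^{-4}+O(K^{18}T^{-2})+8K^9T^{-1/6}\le\frac1{50}.$$
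So the two laws are within total variation $1/10$.

**Proof of the lower bound.** Fix $l\in[m]$. Treating the other $y^{l'}$ as internal randomness, the simulation is a strategy that makes the Gaussian queries $\delta\phi_{z^l(\pi_t)}$ to $y^l$. The event of Lemma C.1 therefore occurs for copy $l$ with probability at least $1/3$.

The fraction of copies for which it occurs has mean at least $1/3$. Hence this fraction is at least $1/6$ with probability at least $1/5$. In the real process, with probability at least $1/10$,
$$\sum_t\big(f^*-f(z(\pi_t))\big)\ge\frac{cm}6\sqrt{TZ\log(2Z)}.$$
The gaps $\sup\bar U-\bar U(\pi_t)$ are always nonnegative. By (8), the Bayesian regret is at least
$$\frac1{10}\Big(\frac{cm}{48}\sqrt{TZ\log(2Z)}-K^2T^{1/3}\Big)=\Omega\big(\sqrt{mKT\log(2Z)}\big).$$
Finally, $m=\Theta(\min\{N,K\})$ and $Z=K/(24m)\ge1$, so $m\log(2Z)=\Theta(N\log(1+K/N))$. This proves Theorem 2.2. ∎
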